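# From iHowe duality to iSchur duality by evaluation on one vector

Claude

*Autonomous unpublished manuscript*

**Abstract.** W. Zhang proved that the iweight $\bar\rho$ space in the type AIII Howe duality of Luo and Xu is the tensor space of Bao and Wang, and that the relative braid group acts on it as the type B Hecke algebra. We give a short proof that treats both parities together and yields the same explicit isomorphism. The relations of the Howe module are those of a tensor product over the Hecke algebra, so it suffices to evaluate the braid operators on a single vector. We also reprove Zhang's two further theorems, on irreducibility and on the $K$-matrix.

## 1. Introduction

Let $\mathbf B_M\subset U_q(\mathfrak{gl}_M)$ be the quasi-split iquantum group of type AIII. It is usually written $\mathbf U^\imath_m$ if $M=2m$ and $\mathbf U^\jmath_m$ if $M=2m+1$. Fix $M\equiv N\pmod 2$ and put $n=\lfloor N/2\rfloor\ge1$. No inequality between $M$ and $N$ is assumed.

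Bao and Wang [BW1] proved that $\mathbf B_M$ and the type B Hecke algebra $H_n$ are mutual centralizers on $V^{\otimes n}$ (*iSchur duality*). Luo and Xu [LX] proved that $\mathbf B_M$ and $\mathbf B_N$ are mutual centralizers on a space $\mathcal V_d$ of quantum polynomials of degree $d$ (*iHowe duality*). Wang and Zhang [WZ] defined relative braid operators $T_0,\dots,T_{n-1}$ on $\mathbf B_N$-modules. The main theorem of [Z] connects these constructions. All notation is defined in Section 2.

**Theorem 1** (Zhang [Z, Theorems A and B]). *The map*
$$\Lambda:V^{\otimes n}\to(\mathcal V_n)_{\bar\rho},\qquad v_{\mathbf i}\mapsto t^{(A_{\mathbf i})},$$
*is an isomorphism of $\mathbf B_M$-modules, and*
$$\Lambda(x\sigma_r)=-q\,\Lambda(x)T_r\qquad(0\le r<n).$$
*In particular, the operators $-qT_r$ satisfy the braid and quadratic relations of $H_n$ on $(\mathcal V_n)_{\bar\rho}$.*

**Previous work.** The only proof I know is the one in [Z]. It treats the two parities in separate sections. In each, it expands the iterated coproduct of every generator and compares the result with the coordinate formulas of [LX]. It then computes the $T_r$ on all basis vectors. For even $N$ and $r>0$, this step goes through a see-saw isomorphism and R. B. Zhang's type A theorem [RZ]. The recent paper [QW] gives another construction of the Howe module and refers to [Z] for the passage to iSchur duality.

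Two ideas used below are known. Luo and Xu [LX, §2.5] write their geometric bimodule as a tensor product over the Hecke algebra, and remark that a regular orbit gives Schur duality; see also [LNX]. Taking a weight space that is free of rank one over the Hecke algebra is the classical Schur functor [G, Ch. 6]. Neither observation identifies the action of the $T_r$.

**What is new.** The theorems are Zhang's. The contribution is their proof.

- Theorem 1 is reduced to one identity, $\omega T_r=-q^{-1}\sigma_r\omega$, for one vector $\omega$ that does not depend on $M$. Equivariance of $\Lambda$ requires no computation. The proof (Section 3) uses no coordinate formulas, no see-saw, no type A Howe duality and no double centralizer theorem. From [WZ] it uses only the definition of the $T_r$.
- Both halves of iSchur duality, and the irreducibility theorem [Z, Theorem C], then follow from iHowe duality (Section 4). The corresponding proofs in [Z] take iSchur duality as an input.
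- The same method proves the $K$-matrix theorem [Z, Theorem D] (Section 5). A telescoping sum replaces the rank one result that [Z] imports from [WZ].

## 2. Definitions

We use the conventions of [Z] over $\Bbbk=\mathbb Q(q)$. Put $[k]=(q^k-q^{-k})/(q-q^{-1})$, $X^{(k)}=X^k/[k]!$, and
$$I_N=\{\tfrac{1-N}2,\tfrac{3-N}2,\dots,\tfrac{N-1}2\}.$$
Let $p_1<\dots<p_n$ be the positive elements of $I_N$.

### The algebras

The algebra $\mathbf U_N=U_q(\mathfrak{gl}_N)$ has generators $E_c,F_c$ for $c\in I_{N-1}$ and grouplike $D_j^{\pm1}$ for $j\in I_N$. With $K_c=D_{c-1/2}D_{c+1/2}^{-1}$,
$$\Delta E_c=E_c\otimes1+K_c\otimes E_c,\qquad \Delta F_c=F_c\otimes K_c^{-1}+1\otimes F_c.\tag{1}$$
The right coideal subalgebra $\mathbf B_N$ is generated by
$$B_c=F_c+E_{-c}K_c^{-1},\qquad B_{-c}=F_{-c}+K_{-c}^{-1}E_c,\qquad d_j^{\pm1}=(D_jD_{-j})^{\pm1}\qquad(c,j>0),$$
together with $B_0=F_0+q^{-1}E_0K_0^{-1}+K_0^{-1}$ if $N$ is even, or $d_0^{\pm1}=D_0^{\pm1}$ if $N$ is odd. A vector has *weight $\bar\rho$* if every $d_j$ with $j>0$ acts on it by $q$, and $d_0$ (if present) acts by $1$.

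Let $V$ be the natural left $\mathbf U_M$-module, with basis $v_i$ for $i\in I_M$. Let $W$ be the dual of the natural $\mathbf U_N$-module. It is a right module with basis $w_j$ for $j\in I_N$, where
$$w_{c-1/2}E_c=w_{c+1/2},\qquad w_{c+1/2}F_c=w_{c-1/2},\qquad w_jD_k=q^{\delta_{jk}}w_j,$$
and $E_c,F_c$ kill the other basis vectors. In particular,
$$w_{\pm1/2}B_0=w_{\mp1/2}+q^{\pm1}w_{\pm1/2}\qquad(N\text{ even}),\tag{2}$$
$$w_1B_{1/2}=w_0,\qquad w_{-1}B_{1/2}=q^{-1}w_0,\qquad w_0B_{-1/2}=w_{-1}+qw_1\qquad(N\text{ odd}).\tag{3}$$
On basis vectors not listed, $B_0$ acts by $1$ and $B_{\pm1/2}$ act by $0$.

### The Hecke algebra

The type B Hecke algebra $H_d$ has dimension $2^dd!$. Its generators $\sigma_0,\dots,\sigma_{d-1}$ satisfy the type B braid relations and $(\sigma_r+q)(\sigma_r-q^{-1})=0$.

For a word $\mathbf i=(i_1,\dots,i_d)$, put $v_{\mathbf i}=v_{i_1}\otimes\dots\otimes v_{i_d}$ and $i_0=0$. Let $s_0$ negate $i_1$, and for $r>0$ let $s_r$ swap $i_r$ and $i_{r+1}$. The right action on $V^{\otimes d}$ is
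$$v_{\mathbf i}\sigma_r=\begin{cases}v_{s_r\mathbf i}&i_r<i_{r+1},\\ q^{-1}v_{\mathbf i}&i_r=i_{r+1},\\ v_{s_r\mathbf i}+(q^{-1}-q)v_{\mathbf i}&i_r>i_{r+1}.\end{cases}\tag{4}$$
These matrices are symmetric, so the same formulas give the dual left action on $W^{\otimes d}$.

These actions commute with $\mathbf B_M$ and $\mathbf B_N$ respectively [BW1]. This is elementary. For $r>0$, the operator $\sigma_r$ is Jimbo's $R$-matrix [J], which commutes with the whole quantum group. For $\sigma_0$, the coideal property reduces the claim to $d=1$. There it follows from (2) and (3), since each remaining generator treats $w_j$ and $w_{-j}$ alike.

### The Howe module

Consider the following relations on symbols $t_{ij}$, with indices in $I_{\max(M,N)}$.

| | Quadratic ($i<k,\ j<l$) | Linear ($i,j>0$) |
|---|---|---|
| (a) | $t_{ij}t_{kj}=q\,t_{kj}t_{ij}$ | $t_{i0}=q\,t_{-i,0}$ |
| (b) | $t_{ij}t_{il}=q\,t_{il}t_{ij}$ | $t_{0j}=q\,t_{0,-j}$ |
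| (c) | $t_{il}t_{kj}=t_{kj}t_{il}$ | $t_{i,-j}=t_{-i,j}$ |
| (d) | $t_{ij}t_{kl}=t_{kl}t_{ij}+(q-q^{-1})t_{il}t_{kj}$ | $t_{ij}=t_{-i,-j}+(q-q^{-1})t_{i,-j}$ |

The quadratic relations define the quantum matrix algebra $\mathcal T$. The linear relations generate a *right* ideal $\mathcal I$. Those containing the index $0$ are absent in the even case.

The Howe module $\mathcal V_d\subset\mathcal T/\mathcal I$ is spanned by the monomials
$$t_{\mathbf i\mathbf j}=t_{i_1j_1}\cdots t_{i_dj_d},\qquad \mathbf i\in I_M^d,\quad \mathbf j\in I_N^d.$$
It carries the usual actions on matrix coefficients: $t_{\mathbf i\mathbf j}$ transforms as $v_{\mathbf i}\otimes w_{\mathbf j}$, with $\mathbf B_M$ acting on the left and $\mathbf B_N$ on the right. In [Z] these actions are recorded by coordinate formulas quoted from [LX]. We do not use those formulas, but the appendix checks that the conventions agree.

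Let $A=(a_{ij})$ be an $I_M\times I_N$ matrix over $\mathbb N$ with $a_{ij}=a_{-i,-j}$, and with $a_{00}$ odd in the odd case. Define
$$t^{(A)}=t_{00}^{(a_{00}-1)/2}\prod_{(i,j)>(0,0)}t_{ij}^{a_{ij}},$$
with factors in lexicographic order and $t_{00}$ omitted in the even case. These *ordered monomials* form a basis of $\bigoplus_d\mathcal V_d$ [LX, Theorem 5.3]. (The rectangular case follows from the square case, because all relations preserve the multisets of absolute values of the row and column indices.)

For $\mathbf i\in I_M^n$, let $A_{\mathbf i}$ be the matrix of this kind whose column $p_r$ is the unit vector in row $i_r$. Its column $0$, if present, is the unit vector in row $0$.

### The braid operators

Put $\beta_0(z)=1$ and
$$\beta_k(z)=\frac z{[k]!}\prod_{s=1}^{k-1}\bigl(z-[k-2s]\bigr)\qquad(k\ge1).$$
Thus $\beta_k(B_0)$ is the idivided power $B^{(k)}_{0,\bar k}$. On vectors of weight $\bar\rho$ in a right module, the operators of [WZ] are given by the following sums (see [Z, §2.3]):
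$$T_r=\sum_{k\ge0}(-q)^{-k}B_c^{(k)}B_{-c}^{(k)}\qquad(r>0,\ c=p_r+\tfrac12),\tag{5}$$
$$T_0=\sum_{k\ge0}(-q)^{-k}\beta_{2k}(B_0)\qquad(N\text{ even}),\tag{6}$$
$$T_0=\sum_{k,l\ge0}(-q)^{-k-l}q^{-(k-l)(k-l+1)/2}B_{-1/2}^{(k)}B_{1/2}^{(k+l)}B_{-1/2}^{(l)}\qquad(N\text{ odd}).\tag{7}$$
The proof will show that these sums are finite on $(\mathcal V_n)_{\bar\rho}$.

## 3. Proof of Theorem 1

**Lemma 2.** *The map $v_{\mathbf i}\otimes w_{\mathbf j}\mapsto t_{\mathbf i\mathbf j}$ is a bimodule isomorphism $V^{\otimes d}\otimes_{H_d}W^{\otimes d}\cong\mathcal V_d$.*

*Proof.* The $H_d$-modules $V^{\otimes d}$ and $W^{\otimes d}$ are direct summands of their analogues for $\max(M,N)$. So we may assume $M=N$. Identify $V^{\otimes d}\otimes W^{\otimes d}$ with the degree $d$ part of the free algebra on the $t_{ij}$.

Fix $r$. By (4), the standard basis of $V^{\otimes d}$ consists of vectors $x_0$ with $x_0\sigma_r=q^{-1}x_0$, and pairs $x,\ x'=x\sigma_r$ in which $x$ has $i_r<i_{r+1}$. Use $y_0,y,y'$ likewise in $W^{\otimes d}$. After duplicates are discarded, the relations $v\sigma_r\otimes w=v\otimes\sigma_rw$ read
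$$x\otimes y_0=q\,x'\otimes y_0,\qquad x_0\otimes y=q\,x_0\otimes y',$$
$$x\otimes y'=x'\otimes y,\qquad x\otimes y=x'\otimes y'+(q-q^{-1})\,x\otimes y'.$$
For $r>0$, these are the quadratic relations (a)–(d) in positions $r,r+1$. For $r=0$, they are the linear relations (a)–(d) in the first position. The two quotients therefore coincide, and the actions agree by definition. ∎

Now put $H=H_n$ and
$$\omega=w_{p_1}\otimes\dots\otimes w_{p_n}.$$

**Lemma 3.** *The left $H$-module $(W^{\otimes n})_{\bar\rho}$ is free on $\omega$, and $\omega T_r=-q^{-1}\sigma_r\omega$ for $0\le r<n$.*

*Proof.* The weight space has as basis the $w_{\mathbf j}$ for which $\mathbf j$ is a signed permutation of $(p_1,\dots,p_n)$. By (4), it is $H$-stable and generated by $\omega$. Its dimension is $2^nn!=\dim H$, so it is free on $\omega$.

We show that in each of (5)–(7) only two terms survive on $\omega$, giving
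$$\omega T_r=\omega-q^{-1}(\sigma_r+q)\omega=-q^{-1}\sigma_r\omega.$$

*Case $r>0$.* On tensors with positive indices, $B_c$ acts as $F_c$ and $B_{-c}$ acts as $E_c$. Only the factors $w_j\otimes w_{j+1}$ of $\omega$ with $j=p_r$ are affected. By (1),
$$(w_j\otimes w_{j+1})F_c=w_j\otimes w_j,\qquad (w_j\otimes w_j)E_c=w_{j+1}\otimes w_j+q\,w_j\otimes w_{j+1}.$$
Hence $\omega B_c^2=0$ and $\omega B_cB_{-c}=(\sigma_r+q)\omega$.

*Case $r=0$, $N$ odd.* Only the first factor $w_1$ is affected. By (3), we have $\omega B_{-1/2}=0$, $\omega B_{1/2}^2=0$, and $\omega B_{1/2}B_{-1/2}=(\sigma_0+q)\omega$. The surviving terms of (7) are $(k,l)=(0,0)$ and $(0,1)$.

*Case $r=0$, $N$ even.* Again only the first factor is affected, and (2) gives $\omega B_0=(\sigma_0+q)\omega$. Since $(\sigma_0+q)^2=[2](\sigma_0+q)$, we get $\omega B_0(B_0-[2])=0$. Now $\beta_2(z)=z^2/[2]$, so $\omega\beta_2(B_0)=(\sigma_0+q)\omega$. The later terms vanish because $z(z-[2])$ divides $\beta_{2k}(z)$ for $k\ge2$. ∎

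The next lemma puts the isomorphism into the coordinates of [Z].

**Lemma 4.** *Suppose $(0,0)\le(j_1,i_1)\le\dots\le(j_d,i_d)$ lexicographically. Then, in $\mathcal V_d$, the monomial $t_{\mathbf i\mathbf j}$ equals the ordered monomial obtained by replacing each $t_{ij}$ having $i<0$ by $t_{-i,-j}$ and sorting the factors.*

*Proof.* We use only the two relations (c). Since $\mathcal I$ is a right ideal, we may assume by induction that all factors except the last one, $t_{ij}$, have been treated. Each treated factor $t_{kl}$ has $k\ge0$ and $|l|\le j$.

If $i\ge0$, the treated factors with $k>i$ have $l<j$. So $t_{ij}$ commutes leftwards past them into its place.

If $i<0$, all treated factors have $k>i$ and $l<j$. So $t_{ij}$ commutes to the front, where it becomes $t_{-i,-j}$. The treated factors with $k<-i$ have $l>-j$, so it commutes rightwards past them into its place. ∎

**Proof of Theorem 1.** Let $X$ be any right $H$-module, and put $\mathcal F(X)=X\otimes_HW^{\otimes n}$. The weight spaces of $W^{\otimes n}$ are $H$-submodules. Hence Lemma 3 gives
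$$X\xrightarrow{\ \sim\ }\mathcal F(X)_{\bar\rho},\quad x\mapsto x\otimes\omega,\qquad\text{with}\qquad -q\,(x\otimes\omega)T_r=x\otimes\sigma_r\omega=x\sigma_r\otimes\omega.\tag{8}$$
Take $X=V^{\otimes n}$, so that $\mathcal F(X)=\mathcal V_n$ by Lemma 2. The map (8) is $\mathbf B_M$-linear because $\mathbf B_M$ acts on the first factor. It sends $v_{\mathbf i}$ to $t_{i_1p_1}\cdots t_{i_np_n}$, which equals $t^{(A_{\mathbf i})}$ by Lemma 4. So it is $\Lambda$. ∎

## 4. iSchur duality and irreducibility

We now use iHowe duality [LX, Theorem 4.3]: the images of $\mathbf B_M$ and $\mathbf B_N$ in $\operatorname{End}(\mathcal V_d)$ are each other's centralizers.

**Corollary 5.** *The images of $\mathbf B_M$ and $H$ in $\operatorname{End}(V^{\otimes n})$ are each other's centralizers. In particular, the $T_r$ generate $\operatorname{End}_{\mathbf B_M}((\mathcal V_n)_{\bar\rho})$.*

*Proof.* Suppose $f\in\operatorname{End}(V^{\otimes n})$ commutes with $H$. Then $f\otimes1$ commutes with $\mathbf B_N$ on $\mathcal V_n$, so it is the action of some $u\in\mathbf B_M$. Evaluating on $x\otimes\omega$ gives $f(x)=ux$.

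Suppose instead that $f$ commutes with $\mathbf B_M$. Transport it to $(\mathcal V_n)_{\bar\rho}$ and extend it by zero on the other weight spaces. The result is the action of some $u\in\mathbf B_N$. By Lemma 3, the $\bar\rho$-component of $\omega u$ is $h\omega$ for some $h\in H$. Hence $f(x)\otimes\omega=x\otimes h\omega$, and so $f(x)=xh$. ∎

For $M=N$, write the multiplicity-free decomposition of [LX, Theorem 6.4] as
$$\mathcal V_n=\bigoplus_\lambda L_\lambda\otimes\widetilde L_\lambda.$$
Here $\lambda$ runs over the bipartitions of $n$, and $L_\lambda$, $\widetilde L_\lambda$ are simple left and right modules.

**Corollary 6** ([Z, Theorem C]). *Each $(\widetilde L_\lambda)_{\bar\rho}$ is a simple $H$-module, with $\sigma_r$ acting as $-qT_r$.*

*Proof.* By Corollary 5 for $M=N$, transposed, $\mathbf B_N$ acts on $W^{\otimes n}$ through the full centralizer of the split semisimple algebra $H$. If $X$ is simple, then $\mathcal F(X)$ is a multiplicity space of $W^{\otimes n}$, so it is simple or zero. By (8) it is nonzero.

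Decomposing $V^{\otimes n}$ into simple $H$-modules now shows that every simple summand $\widetilde L_\lambda$ of $\mathcal V_n=\mathcal F(V^{\otimes n})$ is isomorphic to some $\mathcal F(X)$ with $X$ simple. By (8), its $\bar\rho$ weight space is $X$. ∎

For odd $N$, Zhang also matches the labels. He uses Watanabe's decomposition $V^{\otimes n}=\bigoplus L_\lambda\otimes\mathcal S^\lambda$, where the $\mathcal S^\lambda$ are the Dipper–James simple modules (see [Z, §5.2]). Applying $\mathcal F$ to that decomposition gives $\widetilde L_\lambda\cong\mathcal F(\mathcal S^\lambda)$. Hence $(\widetilde L_\lambda)_{\bar\rho}\cong\mathcal S^\lambda$ by (8).

## 5. The $K$-matrix

In this section $M=2m$ and $N=2n$, as in [Z, Theorem D]. A vector has weight $\mu\in\mathbb N^n$ if each $d_{p_r}$ acts on it by $q^{\mu_r}$. On such vectors, the elements of [WZ] act on the right by
$$T_0=\sum_{k\equiv\mu_1+1\ (2)}(-q)^{-\lfloor k/2\rfloor}\beta_k(B_0),\qquad T_r=\sum_{k-l=\mu_{r+1}-\mu_r}(-q)^{-l}B_r^{(k)}B_{-r}^{(l)}\quad(r>0).$$
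The evaluation in Lemma 3 extends as follows.

**Lemma 7.** *For $a,b\ge0$, $0<r<n$ and $j=p_r$,*
$$(w_j^{\otimes a}\otimes w_{j+1}^{\otimes b})T_r=(-q)^{-a}\,w_{j+1}^{\otimes a}\otimes w_j^{\otimes b},\qquad w_{1/2}^{\otimes a}\,T_0=(-q)^{-\lceil a/2\rceil}\,w_{-1/2}^{\otimes a}.$$

*Proof.* On tensors with positive indices, $T_r$ acts as Lusztig's element $T=T'_{r,-1}$ for $E_r,F_r$ (see [WZ, §2.1]). By [Lu, 5.3.4], $\Delta T=\Theta\,(T\otimes T)$, where $\Theta$ is $1$ plus multiples of $F_r^k\otimes E_r^k$ with $k\ge1$. Since $w_j^{\otimes a}F_r=0$, the factor $\Theta$ fixes our vector. The first formula now follows from
$$w_j^{\otimes a}T=(-q)^{-a}w_j^{\otimes a}E_r^{(a)}=(-q)^{-a}w_{j+1}^{\otimes a},\qquad w_{j+1}^{\otimes b}T=w_{j+1}^{\otimes b}F_r^{(b)}=w_j^{\otimes b}.$$

For the second formula, we first evaluate the finite sums
$$\tau(\ell)=\sum_{k\equiv\ell\ (2)}(-q)^{-\lfloor k/2\rfloor}\beta_k([\ell]),\qquad \ell\in\mathbb Z.$$
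Fix $\ell$. Put $g_k=\frac1{[k]!}\prod_{s=0}^{k-1}[\ell+k-1-2s]$ for $k\ge0$, and $g_k=0$ for $k<0$. Then
$$q^\ell\beta_k([\ell+1])+q^{-\ell}\beta_k([\ell-1])=(q^\ell+q^{-\ell})(q^kg_k+q^{k-1}g_{k-2}).\tag{9}$$
This is immediate for $k=0,1$. For $k\ge2$, the rule $[x]^2-[y]^2=[x+y][x-y]$ shows that (9) is $g_{k-2}/([k][k-1])$ times the identity
$$q^\ell[\ell+1][\ell+k-1]+q^{-\ell}[\ell-1][\ell-k+1]=(q^\ell+q^{-\ell})\bigl(q^k[\ell+k-1][\ell-k+1]+q^{k-1}[k][k-1]\bigr),$$
which is checked by expanding the brackets.

Multiply (9) by $(-q)^{-\lfloor k/2\rfloor}$ and sum over $k\equiv\ell+1\pmod2$. The right side telescopes to $0$, because $g_k=0$ for such $k$ once $k>|\ell|$. Since $\tau(0)=\tau(1)=1$, we obtain
$$\tau(\ell+1)=-q^{-2\ell}\tau(\ell-1),\qquad \tau(\ell)=(-1)^{\lfloor\ell/2\rfloor}q^{-\lfloor\ell^2/2\rfloor}.\tag{10}$$

Let $P$ be the span of $w_{\pm1/2}$. Suppose that $P^{\otimes a}$ is spanned by eigenvectors of $B_0$ with eigenvalues $[\ell]$, where $\ell\equiv a+1\pmod 2$. This holds for $a=0$, where $B_0$ acts by $1$. Let $\xi$ be such an eigenvector, and put $\xi_\pm=\xi\otimes w_{\pm1/2}$ and $C=B_0-q[\ell]$. From (2) and
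$$\Delta B_0=B_0\otimes K_0^{-1}+1\otimes(B_0-K_0^{-1})$$
we get
$$\xi_+C=\xi_-,\qquad \xi_-C=\xi_++(q^{-\ell}-q^\ell)\xi_-.$$
On this plane, $C$ has eigenvalues $q^{-\ell}$ and $-q^\ell$. The corresponding eigenvalues of $B_0$ are $[\ell+1]$ and $[\ell-1]$, so the supposition holds for $a+1$.

The corresponding eigenvalues of $T_0$ are $\tau(\ell+1)$ and $\tau(\ell-1)$. By (10), they have the same ratio as those of $C$. Hence $T_0=q^\ell\tau(\ell+1)\,C$ on the plane, and
$$(\xi\otimes w_{1/2})T_0=\frac{q^\ell\tau(\ell+1)}{\tau(\ell)}\;\xi T_0\otimes w_{-1/2}.$$
By (10), the scalar is $-q^{-1}$ for even $a$ and $1$ for odd $a$. The formula therefore extends linearly to all $\xi\in P^{\otimes a}$, and induction on $a$ finishes the proof. ∎

The spectrum of $B_0$ goes back to Koornwinder [K]. The values (10) agree with those stated in [Z, Remark 3.11].

Let $S^a$ be the $a$-th quantum symmetric power of $V$, defined by $v_iv_k=qv_kv_i$ for $i<k$. It is a simple $\mathbf U_M$-module with highest weight vector $\eta_a^+=v_{1/2-m}^a$ and lowest weight vector $\eta_a^-=v_{m-1/2}^a$.

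For $x\in S^a$, let $x(j)\in\mathcal T$ be the result of substituting $t_{ij}$ for each $v_i$. By Lemma 4, the $\mathbf B_M$-linear map
$$S^{\mu_1}\otimes\dots\otimes S^{\mu_n}\to(\mathcal V_{|\mu|})_\mu,\qquad x_1\otimes\dots\otimes x_n\mapsto x_1(p_1)\cdots x_n(p_n),\tag{11}$$
carries the monomial basis bijectively to the basis $t^{(A)}$. This is the identification used in [Z, §6].

We need only the following standard properties of the $R$- and $K$-matrices.

- The $R$-matrix $R:S^a\otimes S^b\to S^b\otimes S^a$ is $\mathbf U_M$-linear [Lu, 32.1.5]. By its triangular form, $R(\eta_a^+\otimes\eta_b^-)=\gamma_{a,b}\,\eta_b^-\otimes\eta_a^+$ with $\gamma_{a,b}\ne0$.
- The $K$-matrix $\mathcal K=\Upsilon\,\tilde g\,T_{w_0}:S^a\to S^a$ is $\mathbf B_M$-linear [BW2, BK]. Here $T_{w_0}$ is Lusztig's operator for the longest element, $\tilde g$ is a nonzero scalar on each weight space, and $\Upsilon-1$ raises weights. Hence $\mathcal K\eta_a^-=\kappa_a\eta_a^+$ with $\kappa_a\ne0$.

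**Theorem 8** ([Z, Theorem D]). *Under (11), on vectors of weight $\mu$,*
$$\mathcal K_1=\kappa_{\mu_1}(-q)^{\lceil\mu_1/2\rceil}\,T_0,\qquad R_{r,r+1}=\gamma_{\mu_r,\mu_{r+1}}(-q)^{\mu_r}\,T_r\quad(0<r<n).$$
*The subscripts on $\mathcal K$ and $R$ indicate tensor factors.*

*Proof.* For $j<k$, the monomial basis of $\mathcal T$ lets us rewrite $x(k)y(j)$ uniquely as $\sum y'(j)x'(k)$. Multiplication is $\mathbf U_M$-linear, so this defines a $\mathbf U_M$-linear map $R':x\otimes y\mapsto\sum y'\otimes x'$. Likewise, by (11), the congruence
$$x(-\tfrac12)\equiv(\mathcal K'x)(\tfrac12)\pmod{\mathcal I}$$
defines a $\mathbf B_M$-linear map $\mathcal K':S^a\to S^a$. Lemma 7 says that
$$T_0=(-q)^{-\lceil\mu_1/2\rceil}\mathcal K'_1,\qquad T_r=(-q)^{-\mu_r}R'_{r,r+1}.$$

The quadratic relation (c) gives $R'(\eta_a^+\otimes\eta_b^-)=\eta_b^-\otimes\eta_a^+$, and Lemma 4 gives $\mathcal K'\eta_a^-=\eta_a^+$. As in [TL] and [Z], we finish by showing that these values determine the maps.

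The vector $\eta_a^+\otimes\eta_b^-$ generates $S^a\otimes S^b$ over $\mathbf U_M$. Indeed, the $E_c$ produce $\eta_a^+\otimes S^b$, and the $F_c$ then produce the rest. Thus $R=\gamma_{a,b}R'$.

The vector $\eta_a^-$ generates $S^a$ over $\mathbf B_M$, by induction on the height of weights. Indeed, for a weight vector $x$, the vector $E_cx$ is a nonzero multiple of $B_{-c}x$ modulo vectors no higher than $x$. Thus $\mathcal K=\kappa_a\mathcal K'$. ∎

*Remark.* The scalars depend on the weight $\mu$. In the arXiv text of [Z, Theorem 6.5], the exponent corresponding to $\lceil\mu_1/2\rceil$ is printed as $-\lfloor(d+1)/2\rfloor$. There $d$ should be read as the degree of the first factor, and Theorem 1 for $n=1$ forces the sign given here.

## Appendix. Agreement with the coordinate formulas

This appendix rederives the formulas that [Z, Propositions 3.1 and 4.1] quotes from [LX]. It confirms that the bimodule of Section 2 is the one in [Z], and is not used in the proofs above. The actions of the $d_j$ visibly agree.

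**Right action.** Fix $c\in I_{N-1}$ and put $\nu_k=a_{k,c+1/2}-a_{k,c-1/2}$. Let $A[j]$ be obtained from $A$ by moving one unit from $(j,c+\frac12)$ to $(j,c-\frac12)$ and making the centrally symmetric move. Put $a'_{ij}=a_{ij}$, except that $a'_{00}=a_{00}-1$. The formulas of [Z] are
$$t^{(A)}B_c=\sum_{j\in I_M}\epsilon_{c,j}\,q^{\sum_{k>j}\nu_k}\,[a'_{j,c+1/2}]\,t^{(A[j])}+\delta_{c,0}\,q^{\sum_{k>0}\nu_k}\,t^{(A)}.\tag{12}$$
Here $\epsilon_{0,j}=q$ and $\epsilon_{-1/2,j}=q^{-1}$ for $j<0$, and $\epsilon_{c,j}=1$ otherwise.

To derive (12), write
$$B_c=F_c+\theta_cK_c^{-1}E_{-c}+\delta_{c,0}K_0^{-1},$$
where $\theta_0=q$, $\theta_{1/2}=q^{-1}$, and $\theta_c=1$ otherwise. Cut $t^{(A)}$ into its rows. By (1) and the quadratic relation (b), an $E$ or $F$ acting on one ordered row replaces one variable by its neighbour. The coefficient is $[e]$, where $e$ is the exponent of the replaced variable.

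On row $k>0$, the elements $K_c^{-1}$ and $K_{-c}$ act by $q^{\nu_k}$ and $q^{\nu_{-k}}$. On row $0$, if present, their product acts by $q^{\nu_0}$, with an extra factor $q^{\pm1}$ when $c=\pm\frac12$. So (1) gives the terms of (12) as follows.

- The term with $j>0$ comes from $F_c$ acting on row $j$.
- The term with $j<0$ comes from $\theta_cK_c^{-1}E_{-c}$, with $E_{-c}$ acting on row $-j$.
- The term with $j=0$ comes from row $0$, on which only one of $F_c$ and $E_{-c}$ can act unless $c=-\frac12$. In that case both act on $t_{00}^\alpha$, where $2\alpha=a'_{00}$. The relations (b) then give the total coefficient $(q^{-\alpha}+q^\alpha)[\alpha]=[a'_{00}]$.
- The last term comes from $K_0^{-1}$.

**Left action.** The map $t_{ij}\mapsto t_{ji}$ preserves all relations. By Lemma 4, it sends $t^{(A)}$ to $t^{(A^{\mathsf T})}$. On tensor space, the transposes of $E_c$ and $F_c$ are $qK_cF_c$ and $qK_c^{-1}E_c$: this holds on one factor and is compatible with (1).

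For $c>0$, put $k_c=K_cK_{-c}^{-1}$. The transposes of $B_0$, $B_c$ and $B_{-c}$ are then $B_0$, $qk_c^{-1}B_{-c}$ and $q^{-1}B_ck_c$. Applying (12) to $A^{\mathsf T}$ and these three elements gives the left-action formulas of [Z].

## References

- [BK] M. Balagović and S. Kolb, *Universal K-matrix for quantum symmetric pairs*, J. Reine Angew. Math. 747 (2019).
- [BW1] H. Bao and W. Wang, *A new approach to Kazhdan–Lusztig theory of type B via quantum symmetric pairs*, Astérisque 402 (2018).
- [BW2] H. Bao and W. Wang, *Canonical bases arising from quantum symmetric pairs*, Invent. Math. 213 (2018).
- [G] J. A. Green, *Polynomial Representations of $GL_n$*, Lecture Notes in Math. 830, Springer, 1980.
- [J] M. Jimbo, *A $q$-analogue of $U(\mathfrak{gl}(N+1))$, Hecke algebra, and the Yang–Baxter equation*, Lett. Math. Phys. 11 (1986).
- [K] T. H. Koornwinder, *Askey–Wilson polynomials as zonal spherical functions on the $SU(2)$ quantum group*, SIAM J. Math. Anal. 24 (1993).
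- [LNX] C.-J. Lai, D. K. Nakano and Z. Xiang, *On $q$-Schur algebras corresponding to Hecke algebras of type B*, arXiv:1902.07682.
- [Lu] G. Lusztig, *Introduction to Quantum Groups*, Birkhäuser, 1993.
- [LX] L. Luo and Z. Xu, *Geometric Howe dualities of finite type*, Adv. Math. (2022); arXiv:2109.10537.
- [QW] Q. Wang, *Differential operator approach to the quantum Howe duality of type AIII*, arXiv:2610.14872.
- [RZ] R. B. Zhang, *Howe duality and the quantum general linear group*, Proc. Amer. Math. Soc. 131 (2003), 2681–2692.
- [TL] V. Toledano Laredo, *A Kohno–Drinfeld theorem for quantum Weyl groups*, Duke Math. J. 112 (2002).
- [WZ] W. Wang and W. Zhang, *Relative braid group symmetries on modified iquantum groups and their modules*, arXiv:2508.12041.
- [Z] W. Zhang, *Quantum Howe duality and Schur duality of type AIII*, arXiv:2509.18982.
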